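\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\SL}{SL}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\kron}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{finiteindex}{Finite Index Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

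\begin{document}

\title{A congruence criterion for maximal Galois groups of iterates of $x^2+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Arboreal Galois representation, quadratic polynomial, primitive prime divisor, Jacobi symbol, Hilbert reciprocity}
\subjclass{Primary: 11R32, 37P15. Secondary: 11A15.}

\begin{abstract}
A conjecture of Jones predicts that the Galois groups of the iterates of $x^2+c$ have bounded index in the automorphism groups of the binary rooted trees, unless the critical orbit is finite. We prove that the index is $1$ for every rational $c$ which is not congruent modulo $4$ to one of $0,-1,-2,\infty$. No condition is placed on the sign or size of $c$, and none of the four excluded classes can be added. The result covers one third of all rational numbers, including every integer $c\equiv 1\pmod 4$ and a dense set of real parameters in the Mandelbrot set. We also obtain index $1$ for a positive proportion of the integers of any number field having a prime above $2$ of odd ramification index. The proof rests on a family of Jacobi symbols attached to the critical orbit, which can be evaluated by the Euclidean algorithm and to which the archimedean places make no contribution.
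\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field, let $c\in K$, and write $f^n$ for the $n$th iterate of $f(x)=x^2+c$. If $0$ is not periodic, its preimages under $f^0,f^1,\ldots,f^n$ form a binary rooted tree $T_n$. The Galois group $G_n$ of $f^n$ over $K$ embeds in $\Aut(T_n)$, the $n$-fold iterated wreath product of $\ZZ/2\ZZ$, which has order $2^{2^n-1}$. We call $c$ \emph{maximal} over $K$ if $G_n=\Aut(T_n)$ for all $n$. The size of $G_n$ is governed by the \emph{critical orbit} $f(0),f^2(0),\ldots$, and two ways of losing maximality are familiar.
\begin{enumerate}
\item \textbf{Finite critical orbit:} in this case the index of $G_n$ is unbounded. Over $\QQ$, the critical orbit is finite exactly for $c=0,-1,-2$.
\item \textbf{Accidental squares:} a product of early terms of the critical orbit may be a square. For $c=3$ we have $f(0)f^3(0)=21^2$, and $G_3$ has index $2$.
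\end{enumerate}
Jones asks which maps have maximal groups, and predicts that accidents can cost only a finite index. For $x^2+c$, this analogue of Serre's open image theorem reads as follows.

\begin{finiteindex}[{\cite[Conjecture 3.11]{Jones13}}]
If the critical orbit of $x^2+c$ is infinite, then $[\Aut(T_n):G_n]$ is bounded independently of $n$.
\end{finiteindex}

For integers $c$ such that all iterates are irreducible, Gratton, Nguyen and Tucker \cite{GNT13} deduced this from the $abc$ conjecture. Unconditional work began with $x^2+1$, studied by Odoni \cite{Odoni88} and Cremona \cite{Cremona89}. Stoll \cite{Stoll92} then proved that an integer $c$ is maximal over $\QQ$ if
\begin{itemize}
\item $c>0$ and $c\equiv 1,2\pmod 4$; or
\item $c<0$, $c\equiv 0\pmod 4$, and $-c$ is not a square.
\end{itemize}
Li \cite{Li20, Li21} added further negative integers, among them $-(8k+2)(8k+3)$ and $-(4k+1)(4k+2)-1$ for $k\geq 0$. Stoll \cite{Stoll26} has recently returned to the problem, allowing rational parameters and enlarging these families. Kao \cite{Kao} has studied it over quadratic fields of odd class number. There are also results in which the root $0$ of the tree is replaced by a strictly preperiodic point \cite{Jones08, HT25, HJLMS26}. To our knowledge, the earlier criteria for a rational $c$ to be maximal all either restrict its position on the real line, or take it from a sparse family.

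In this paper we show that a congruence alone can suffice. The projective line over $\ZZ/4\ZZ$ has six points. Four of them are the reductions of $0,-1,-2$ and $\infty$, and we prove that every rational number reducing to one of the other two is maximal. This determines exactly which classes modulo $4$ force maximality. For integers, it settles the whole class of negative $c\equiv 1\pmod 4$, in which Li's second family has density zero. It applies equally to parameters such as $c=-3/2$, where we have no control over the signs of the terms of the critical orbit. The argument works over number fields, with no hypothesis on units or class groups. We do not prove the Finite Index Conjecture for every $c$; in particular, the case $c=3$ remains open.

The reduction of the problem to prime factors of the critical orbit is due to Odoni and Stoll: one must show that the primitive part of each term is not a square. Stoll does so by reducing it modulo a sum of two terms of the orbit. We use sums $f(0)+f^{l+1}(0)$, with $l$ chosen to suit the level, and evaluate the resulting Jacobi symbols by running the Euclidean algorithm on the indices. For Lucas sequences this device goes back to Terjanian \cite{Terjanian77} and Rotkiewicz \cite{Rotkiewicz83}, and Granville \cite{Granville12} used it to find primitive prime factors of odd multiplicity. Rickards and Stange \cite{RS24} apply the same Euclidean moves to the entries of a Kronecker symbol in order to exclude squares from semigroup orbits. The advantage of our particular sums is that each move produces a sign determined entirely by the primes above $2$.

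\section{Statements of results}
\label{sec:results}

We begin with the rational case.

\begin{theorem}[Proof in Section~\ref{sec:galois}]\label{thm:rational}
Let $c=r/s$ be a rational number in lowest terms, and assume that
\[
r\equiv s\pmod 4\qquad\text{or}\qquad s\equiv 2\pmod 4.
\]
Then for every $n\geq 1$, the Galois group over $\QQ$ of the $n$th iterate of $x^2+c$ is $\Aut(T_n)$.
\end{theorem}

The hypothesis selects four of the twelve primitive pairs $(r,s)$ modulo $4$, and hence one third of the rational numbers ordered by height. These numbers are dense in $\RR$. No other point of $\PP^1(\ZZ/4\ZZ)$ has the same property, even if finite critical orbits are set aside. Indeed, $f$ is reducible for $c=-4,-9,-1/4$, and $G_2$ is cyclic for $c=-10$.

Over a number field, the congruence is replaced by a sign. Call a place $v$ of $K$ \emph{dyadic} if it lies above $2$, and write $\OO_v$ for the ring of integers of the completion $K_v$.

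\begin{definition}\label{def:sign}
We say that $c\in K$ has \emph{rational reduction} if, for each dyadic place $v$, there is a $z\in\OO_v$ such that
\[
c=2z,\qquad c=2z-1,\qquad\text{or}\qquad c=\frac{1}{2z}.
\]
Put $\epsilon_v=1$ in the first case, and $\epsilon_v=(-1)^{\Tr_{K_v/\QQ_2}(z)}$ in the other two. The \emph{sign} of $c$ is $\epsilon(c):=\prod_{v\mid 2}\epsilon_v$.
\end{definition}

The three cases are mutually exclusive, and say that $c$ is $0$, $1$ or $\infty$ modulo $2\OO_v$. If $2$ splits completely in $K$, then every element has rational reduction. Our main result is the following.

\begin{theorem}[Proof in Section~\ref{sec:galois}]\label{thm:main}
Let $K$ be a number field. If $c\in K$ has rational reduction and $\epsilon(c)=-1$, then $c$ is maximal over $K$.
\end{theorem}

\begin{corollary}[Proof in Section~\ref{sec:galois}]\label{cor:fields}
If $z\in\OO_K$ has odd trace over $\QQ$, then $2z-1$ and $1/(2z)$ are maximal over $K$. In particular, if some prime of $K$ above $2$ has odd ramification index, then there is a residue class in $\OO_K$ modulo $4$ all of whose elements are maximal over $K$.
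\end{corollary}

The last hypothesis holds for all fields of odd degree, and for all fields of odd discriminant. The arithmetic behind these results is a statement about primitive prime divisors, of the kind obtained from the $abc$ conjecture in \cite{GNT13}. We obtain odd multiplicity rather than multiplicity one, which is enough for the Galois theory.

\begin{theorem}[Proof in Section~\ref{sec:primitive}]\label{thm:primitive}
Let $c$ be as in Theorem~\ref{thm:main}, and let $n\geq 3$. Then there is a prime $\pp\nmid 2$ of $K$ such that $v_\pp(f^n(0))$ is positive and odd, and $v_\pp(f^j(0))=0$ for $1\leq j<n$.
\end{theorem}

Section~\ref{sec:local} computes certain Hilbert symbols attached to the critical orbit. Section~\ref{sec:jacobi} combines them into a recursion for a Jacobi symbol, and solves it. The solution is used in Section~\ref{sec:primitive} to produce primitive prime divisors, and the Galois groups are determined in Section~\ref{sec:galois}. In Section~\ref{sec:remaining} we explain why the method cannot reach $x^2+3$.

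\section{The critical orbit over local fields}
\label{sec:local}

From here to the end of Section~\ref{sec:galois}, assume that $c$ has rational reduction and $\epsilon(c)=-1$. Define
\begin{equation}\label{eqn:tm}
t_0=0,\qquad t_{n+1}=ct_n^2+1,\qquad m_l=1+t_{l+1}=2+ct_l^2\qquad(n,l\geq 0).
\end{equation}
Thus $f^n(0)=ct_n$ and $f(0)+f^{l+1}(0)=cm_l$. The goal of this section is to evaluate the quadratic Hilbert symbol $(m_l,t_dt_{d+l})_v$ at the archimedean places, the dyadic places, and the poles of $c$. We use the standard properties of Hilbert symbols \cite[Chapter XIV]{Serre79}.

Fix a dyadic place $v_0$ with $\epsilon_{v_0}=-1$.

\begin{lemma}\label{lem:oddval}
Let $z$ be the element attached to $v_0$ in Definition~\ref{def:sign}. Then $2z$ is nonzero and has odd valuation at $v_0$. In particular, $c\neq 0,-1$.
\end{lemma}

\begin{proof}
Let $e=v_0(2)$, and let $k$ be the residue field. Filtering $\OO_{v_0}/2\OO_{v_0}$ by powers of the maximal ideal gives
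\[
\Tr_{K_{v_0}/\QQ_2}(z)\equiv e\Tr_{k/\FF_2}(\overline{z})\pmod 2.
\]
The left side is odd, so $e$ is odd and $z$ is a unit.
\end{proof}

Let $v$ be any dyadic place, and write $x\sim y$ if $x/y$ is a nonzero square in $K_v$. For $x\in\OO_v$, the polynomial $Y^2+Y-x$ has discriminant $1+4x$ and is separable over the residue field. Hence $K_v(\sqrt{1+4x})$ is unramified over $K_v$, and is equal to $K_v$ if $x\in 2\OO_v$. This gives
\begin{equation}\label{eqn:units}
1+8x\sim 1,\qquad (1+4x,w)_v=1\qquad(x\in\OO_v,\ w\in\OO_v^\times).
\end{equation}

Next, suppose that $c=2z-1$ or $c=1/(2z)$ with $z\in\OO_v$. Then $z\neq 0$, and we claim that
\begin{equation}\label{eqn:three}
(-1,1+2z)_v=(2z,1+2z)_v=(2,1+4z)_v=\epsilon_v.
\end{equation}
For $a\in\QQ_2^\times$ we have $(a,y)_v=(a,\Nm y)_2$, where $\Nm$ is the norm from $K_v$ to $\QQ_2$. The first and third symbols are therefore determined by
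\[
\Nm(1+2z)\equiv 1+2\Tr z\pmod 4,\qquad \Nm(1+4z)\equiv 1+4\Tr z\pmod 8.
\]
The second equals the first, because $(-2z,1+2z)_v=1$.

\begin{lemma}\label{lem:classes}
Let $v$ be a dyadic place, and let $z$ be as in Definition~\ref{def:sign}. The following hold in $K_v$.
\begin{enumerate}
\item If $c=2z$, then $t_n\sim 1+c$ for all $n\geq 2$.
\item If $c=2z-1$, then $t_2=2z$ and
\[
t_n\equiv 1+4z^2\pmod 8\ \text{ for odd } n\geq 3,\qquad t_n/t_2\equiv 1+4z\pmod 8\ \text{ for even } n\geq 4.
\]
Furthermore, $m_l\sim 1+2z$ for odd $l$, and $m_l/2$ is a unit for even $l$.
\item If $c=1/(2z)$, then $t_2=c(1+2z)$ and $m_1=c(1+4z)$, while $t_n\sim c$ for $n\geq 3$ and $m_l\sim c$ for $l\geq 2$.
\end{enumerate}
In particular, $t_n\neq 0$ for $n\geq 1$, and $m_l\neq 0$ for $l\geq 0$.
\end{lemma}

\begin{proof}
In (1), we have $t_n\equiv 1\pmod 2$ for $n\geq 1$. Thus $t_n^2\equiv 1\pmod 4$, and $t_{n+1}\equiv 1+c\pmod 8$.

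In (2), suppose that $n\geq 2$ is even and $t_n=2zw$ with $w\equiv 1\pmod 4$, as is the case for $n=2$. Since $c\equiv 1\pmod 2$, we have
\[
t_{n+1}=1+4cz^2w^2\equiv 1+4z^2\pmod 8.
\]
From $t_{n+2}-t_2=c(t_{n+1}-1)(t_{n+1}+1)$ we then obtain
\[
t_{n+2}/t_2=1+4c^2zw^2(1+2cz^2w^2)\equiv 1+4z\pmod 8.
\]
The claims about $t_n$ follow by induction. If $l$ is odd, then $t_l\equiv 1\pmod 4$, so $m_l\equiv 2+c=1+2z\pmod 8$. If $l$ is even, then $m_l=1+t_{l+1}\equiv 2\pmod 4$.

In (3), the formulas for $t_2=c+1$ and $m_1=c+2$ are immediate. By induction, $v(t_n)\leq v(c)\leq -v(2)$ for $n\geq 2$, and so $(ct_n^2)^{-1}\in 8\OO_v$. By \eqref{eqn:units}, both $ct_n^2+1$ and $ct_n^2+2$ then lie in the square class of $c$.

The last sentence follows by applying (2) or (3) at $v_0$.
\end{proof}

\begin{proposition}\label{prop:dyadic}
Let $v$ be a dyadic place, let $l\geq 1$, and let $d\geq 2$. Then $(m_l,t_dt_{d+l})_v$ is given by Table~\ref{table:symbols}.
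\end{proposition}

\begin{table}[htb]
\centering
\caption{The symbol $(m_l,t_dt_{d+l})_v$ at a dyadic place.}\label{table:symbols}
\begin{tabular}{lcc}
\toprule
Form of $c$ at $v$ & $d=2$ & $d\geq 3$\\
\midrule
$2z$ & $1$ & $1$\\
$2z-1$ & $\epsilon_v$ & $\epsilon_v^{\,l}$\\
$1/(2z)$ & $\epsilon_v$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
We combine Lemma~\ref{lem:classes} with \eqref{eqn:units} and \eqref{eqn:three}.

\textbf{Case 1:} $c=2z$. Then $t_dt_{d+l}$ is a square.

\textbf{Case 2:} $c=2z-1$. Suppose that $l$ is odd. One of $d$ and $d+l$ is even and the other is odd, so $t_dt_{d+l}\in 2z(1+4\OO_v)$. The symbol is therefore $(1+2z,2z)_v=\epsilon_v$. Now suppose that $l$ is even. If $d\geq 3$, then $t_d\sim t_{d+l}$ and the symbol is $1$. If $d=2$, then $t_dt_{d+l}\sim 1+4z$ and $m_l$ is twice a unit, so the symbol is $(2,1+4z)_v=\epsilon_v$.

\textbf{Case 3:} $c=1/(2z)$. If $d\geq 3$, then $t_dt_{d+l}$ is a square. If $d=2$, then $t_dt_{d+l}\sim 1+2z$, while $m_l\sim 2z$ or $m_l\sim 2z(1+4z)$. Either way, the symbol is $(2z,1+2z)_v=\epsilon_v$.
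\end{proof}

The next lemma is the reason that our results need no archimedean hypothesis.

\begin{lemma}\label{lem:otherplaces}
Let $v$ be an archimedean place, or a finite non-dyadic place with $v(c)<0$. Then $(m_l,t_dt_{d+l})_v=1$ for all $l\geq 1$ and $d\geq 2$.
\end{lemma}

\begin{proof}
There is nothing to prove at a complex place. Let $v$ be real, and view $c$ in $\RR$. If $c>0$, then all the $t_n$ are nonnegative. If $-2\leq c<0$, then $t\mapsto ct^2+1$ maps $[-1,1]$ into itself. In both cases $m_l=1+t_{l+1}\geq 0$, and so $m_l>0$. If $c<-2$, then $t_n<-1$ for all $n\geq 2$, and so $t_dt_{d+l}>0$. Thus one entry of the symbol is always positive.

Let $v$ be finite and non-dyadic, with $v(c)<0$. Then $v(t_n)\leq 0$ for $n\geq 1$, so $t_{n+1}/(ct_n^2)$ is congruent to $1$ modulo the maximal ideal, and is a square. Hence $t_d$ and $t_{d+l}$ both lie in the square class of $c$, and their product is a square.
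\end{proof}

\section{Behaviour of the Jacobi symbol along the critical orbit}
\label{sec:jacobi}

Let $S$ consist of the archimedean places, the dyadic places, and the poles of $c$. Let $A$ be the ring of $S$-integers of $K$; it contains all the $t_n$ and $m_l$. For nonzero $x,y\in A$ generating the unit ideal, define the Jacobi symbol
\[
\kron{x}{y}:=\prod_{\pp\notin S}\kron{x}{\pp}^{v_\pp(y)},
\]
where $\kron{\cdot}{\pp}$ is the quadratic character of $A/\pp$. It is multiplicative in both entries, depends on $x$ only modulo $yA$, and equals $1$ if the ideal $yA$ is a square. The product formula for Hilbert symbols takes the form
\begin{equation}\label{eqn:reciprocity}
\kron{x}{y}\kron{y}{x}=\prod_{v\in S}(x,y)_v;
\end{equation}
see \cite[Chapter VI, Section 8]{Neukirch99}.

We need two congruences in $A$. Applying $t\mapsto ct^2+1$ repeatedly to $t_d\equiv t_0\pmod{t_d}$, and to $t_{l+1}\equiv -t_1\pmod{m_l}$, gives
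\begin{align}
m_{l+d}&\equiv m_l\pmod{t_d} &&(l\geq 0,\ d\geq 1),\label{eqn:cong1}\\
t_{d+l}&\equiv t_d\pmod{m_l} &&(l\geq 1,\ d\geq 2).\label{eqn:cong2}
\end{align}

\begin{lemma}\label{lem:coprime}
For all $l\geq 0$ and $d\geq 1$, the elements $m_l$ and $t_d$ generate the unit ideal of $A$.
\end{lemma}

\begin{proof}
This holds for $l=0$ since $m_0=2$, and for $l=d-1$ since $m_{d-1}=1+t_d$. Otherwise, either $l\geq d$ or $1\leq l\leq d-2$. Then \eqref{eqn:cong1} or \eqref{eqn:cong2} replaces $(l,d)$ by $(l-d,d)$ or $(l,d-l)$ without changing the ideal, and we conclude by induction on $l+d$.
\end{proof}

We may therefore define
\[
\psi(l,d):=\kron{m_l}{t_d}\in\{\pm1\}\qquad(l\geq 0,\ d\geq 1).
\]
Let $\lambda\in\{\pm 1\}$ be the product of the $\epsilon_v$ over those dyadic places at which $c$ is a unit.

\begin{proposition}\label{prop:recursion}
The symbol $\psi$ has the following properties.
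\begin{enumerate}
\item $\psi(l+d,d)=\psi(l,d)$ for $l\geq 0$ and $d\geq 1$.
\item $\psi(d-1,d)=1$ for $d\geq 1$.
\item For $l\geq 1$,
\[
\psi(l,d+l)=
\begin{cases}
-\psi(l,d) & \text{if } d=2;\\
\lambda^l\,\psi(l,d) & \text{if } d\geq 3.
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{eqn:cong1}, and part (2) from $m_{d-1}\equiv 1\pmod{t_d}$. For part (3), congruence \eqref{eqn:cong2} shows that $t_dt_{d+l}$ is a square modulo $m_l$. By \eqref{eqn:reciprocity},
\[
\psi(l,d)\psi(l,d+l)=\kron{m_l}{t_dt_{d+l}}=\prod_{v\in S}(m_l,t_dt_{d+l})_v.
\]
By Lemma~\ref{lem:otherplaces}, only the dyadic places contribute. By Table~\ref{table:symbols}, the product is $\epsilon(c)=-1$ if $d=2$, and $\lambda^l$ if $d\geq 3$.
\end{proof}

We now solve this recursion, starting with indices that have a common factor.

\begin{lemma}\label{lem:commonfactor}
Suppose that $g=\gcd(l,d)\geq 2$. Then
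\[
\psi(l,d)=\eta\,\lambda^{d-g}\,\psi(0,g),
\]
where $\eta=-1$ if $g=2<d$, and $\eta=1$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $l+d$. If $l=0$, then $g=d$ and the claim is clear. If $l\geq d$, then replacing $l$ by $l-d$ changes neither side. If $0<l<d$, then $d-l\geq g\geq 2$, and Proposition~\ref{prop:recursion}(3) applies to $(l,d-l)$. When $d-l\geq 3$, passing from $d-l$ to $d$ multiplies both sides by $\lambda^l$. When $d-l=2$, we have $g=2$ and $l$ is even, so both sides change sign.
\end{proof}

\begin{lemma}\label{lem:formula}
Suppose that $d\geq 2$ and $\gcd(l,d)=1$. Let $u$ be the integer with $0<u<d$ and $ul\equiv -1\pmod d$.
\begin{enumerate}
\item If $\lambda=-1$, then $\psi(l,d)=(-1)^{d+\lceil d/u\rceil}$.
\item If $\lambda=1$, then $\psi(l,d)=-1$ if and only if $d/u<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, and may assume that $1\leq l\leq d-1$. If $l=d-1$, then $u=1$ and $\psi(l,d)=1$, in agreement with both claims.

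Otherwise, put $d'=d-l\geq 2$, and let $u'$ be the integer attached to $(l,d')$. Write $u'l+1=yd'$, so that $1\leq y\leq l$. Then $(u'+y)l+1=yd$ and $0<u'+y<d$. Therefore
\[
u=u'+y\geq 2,\qquad ud'-u'd=1.
\]
In particular $d/u<d'/u'$. We claim that no integer $j$ satisfies
\begin{equation}\label{eqn:nointeger}
d/u\leq j<d'/u'.
\end{equation}
Indeed, such a $j$ would give $1=ud'-u'd\geq u(u'j+1)-u'uj=u$, a contradiction.

It follows that $\lceil d/u\rceil=\lceil d'/u'\rceil$. Suppose that $\lambda=-1$. Since $l$ is odd when $d'=2$, Proposition~\ref{prop:recursion}(3) gives $\psi(l,d)=(-1)^{d-d'}\psi(l,d')$ in all cases. This proves (1).

Suppose that $\lambda=1$. If $d'=2$, then $d/u<d'/u'=2$, and $\psi(l,d)=-\psi(l,d')=-1$. If $d'\geq 3$, then $d'/u'\neq 2$, and the case $j=2$ of \eqref{eqn:nointeger} shows that $d/u$ and $d'/u'$ lie strictly on the same side of $2$. As $\psi(l,d)=\psi(l,d')$, this proves (2).
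\end{proof}

For example, take $K=\QQ$ and $c=-3$, so that $\lambda=-1$. Then $m_1=-1$, $t_3=-11$ and $t_4=-2\cdot 181$. We find $\psi(1,3)=\kron{-1}{11}=-1$ and $\psi(1,4)=\kron{-1}{181}=1$, as predicted.

\section{Primitive prime divisors of odd multiplicity}
\label{sec:primitive}

Let $D(n)$ be the set of divisors $d$ of $n$ for which $n/d$ is squarefree. Modulo squares, the primitive part of $t_n$ is the product of the $t_d$ over $D(n)$. The next proposition shows that one of our symbols always detects it.

\begin{proposition}\label{prop:minusone}
For every $n\geq 3$, there exists $l\geq 1$ such that
\[
\prod_{d\in D(n)}\psi(l,d)=-1.
\]
\end{proposition}

\begin{proof}
Write $n=n_0n_1$, where $n_1$ is the product of the primes dividing $n$ exactly once.

\textbf{Case 1:} $n_0=1$ and $n$ is odd. Take $l=1$. By Proposition~\ref{prop:recursion}, we have $\psi(1,1)=\psi(1,2)=1$, and $\psi(1,d)=-\lambda^{d-3}=-1$ for odd $d\geq 3$. The number of divisors $d>1$ of $n$ is odd, so the product is $-1$.

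\textbf{Case 2:} $n_0=1$ and $n$ is even, or $n_0=4$. Take $l=2$. Proposition~\ref{prop:recursion} gives $\psi(2,1)=\psi(2,3)=1$, and hence $\psi(2,d)=1$ for all odd $d$. It also gives $\psi(2,d)=-\psi(2,2)$ for all even $d\geq 4$. Since $n\neq 2$, the set $D(n)$ has an even number of even elements, and one of them is $2$. The product is again $-1$.

\textbf{Case 3:} $n_0\neq 1,4$. Let $R$ be the product of the primes dividing $n_0$, and put $k=n_0/R$. Then $R>1$, $R\mid k$, and $k\geq 3$. We have
\[
D(n)=\{keh: e\mid R,\ h\mid n_1\}.
\]
Note that $R$ has an even number of divisors, and that
\begin{equation}\label{eqn:evensum}
\sum_{e\mid R}ke=k\prod_{p\mid R}(p+1)\equiv 0\pmod 2,
\end{equation}
since $k$ is even if $R$ has no odd prime factor.

Let $u$ be an integer congruent to $\pm1$ modulo $k$, to be specified below. It is coprime to $n_0$, so we can choose $l\geq 1$ with
\[
ul\equiv -1\pmod{n_0},\qquad l\equiv 0\pmod{n_1}.
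\]
Then $\gcd(l,keh)=h$. For a fixed $h>1$, Lemma~\ref{lem:commonfactor} shows that $\lambda^{keh}\psi(l,keh)$ is independent of $e$. By \eqref{eqn:evensum}, the product of $\psi(l,keh)$ over $e\mid R$ is therefore $1$. Only the terms with $h=1$ remain, and these are given by Lemma~\ref{lem:formula}. Let $u_e$ be the least positive residue of $u$ modulo $ke$.

\textbf{Case 3A:} $\lambda=1$. Take $u=k-1$, so that $u_e=k-1$ for all $e$. As $k\geq 3$, the inequality $ke/u_e<2$ holds for $e=1$ and for no other $e$. Thus exactly one factor is $-1$.

\textbf{Case 3B:} $\lambda=-1$. By \eqref{eqn:evensum}, it suffices to choose $u$ so that
\[
\Sigma:=\sum_{e\mid R}\left\lceil\frac{ke}{u_e}\right\rceil
\]
is odd. There are three possibilities.
\begin{itemize}
\item If $k$ is odd, take $u=1-k$. Then $u_1=1$, and $e=1$ contributes $k$. For $e>1$ we have $u_e=ke-k+1>ke/2$, so $e$ contributes $2$. Hence $\Sigma$ is odd.
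\item If $k$ is a power of $2$, then $R=2$ and $k\geq 4$. Take $u=k-1$. Then
\[
\Sigma=\left\lceil \frac{k}{k-1}\right\rceil+\left\lceil \frac{2k}{k-1}\right\rceil=2+3.
\]
\item If $k$ is even and has an odd prime factor, take $u=k+1$. Then $u_1=1$, and $e=1$ contributes $k$. For $e>1$ we have $u_e=k+1$. Since $e\leq k$, such an $e$ contributes $\lceil e-e/(k+1)\rceil=e$. Hence $\Sigma=k-1+\prod_{p\mid R}(p+1)$, which is odd.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Put $P=\prod_{d\in D(n)}t_d$. By Proposition~\ref{prop:minusone}, we have $\kron{m_l}{P}=-1$ for some $l$. Thus there is a prime $\pp\notin S$ for which $v_\pp(P)$ is odd.

Let $r\geq 1$ be the least index with $\pp\mid t_r$. Since $t_{r+1}\equiv t_1\pmod{t_r^2}$, we have $t_{r+j}\equiv t_j\pmod{t_r^2}$ for all $j\geq 1$. It follows that $v_\pp(t_j)$ equals $v_\pp(t_r)$ if $r\mid j$, and is $0$ otherwise. Therefore $r\mid n$, and $v_\pp(P)$ is $v_\pp(t_r)$ times the number of squarefree divisors of $n/r$. That number is even unless $r=n$. We conclude that $v_\pp(t_n)$ is odd, and that $v_\pp(t_j)=0$ for $1\leq j<n$.

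Finally, $t_n\equiv 1\pmod{cA}$, so $c$ is a unit at $\pp$. As $f^j(0)=ct_j$, the theorem follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:rational} and \ref{thm:main}}
\label{sec:galois}

The passage from primitive prime divisors to Galois groups is standard \cite{Odoni88, Stoll92, Jones08}, and we include it for completeness. Theorem~\ref{thm:primitive} does not cover the first two levels, so we treat these first.

\begin{lemma}\label{lem:firstlevels}
None of $-c$, $-c-1$ and $c(c+1)$ is a square in $K$.
\end{lemma}

\begin{proof}
We work at $v_0$ and use Lemma~\ref{lem:oddval}. Neither $1+2z$ nor $1-2z$ is a square in $K_{v_0}$, since both have norm $3$ modulo $4$. If $c=2z-1$, then $-c=1-2z$, while $-c-1$ and $c(c+1)$ have odd valuation. If $c=1/(2z)$, then $c(c+1)=c^2(1+2z)$, while $-c$ and $-c-1$ have odd valuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
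The derivative of $f^j(x)$ is $2^j\prod_{i=0}^{j-1}f^i(x)$. Consequently, over any field of characteristic other than $2$, the polynomial $f^j$ is separable provided that $f(0),\ldots,f^j(0)$ are nonzero. By Lemma~\ref{lem:classes}, this holds over $K$ for every $j$.

Let $K_n$ be the splitting field of $f^n$ over $K$. It is obtained from $K_{n-1}$ by adjoining $\sqrt{\beta-c}$ for each of the $2^{n-1}$ roots $\beta$ of $f^{n-1}$. We show by induction on $n$ that the elements $\beta-c$ are independent in $K_{n-1}^\times$ modulo squares. Kummer theory then gives $[K_n:K_{n-1}]=2^{2^{n-1}}$, and hence $G_n=\Aut(T_n)$.

For $n=1$, the claim is that $-c$ is not a square. For $n=2$, the two elements $\pm\sqrt{-c}-c$ have norm $c(c+1)$, so neither is a square in $K_1$. Their product $c(c+1)$ is not a square in $K_1=K(\sqrt{-c})$ either, because neither $c(c+1)$ nor $-c-1$ is a square in $K$. Both cases thus follow from Lemma~\ref{lem:firstlevels}.

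Let $n\geq 3$. Take $\pp$ as in Theorem~\ref{thm:primitive}, and let $\qq$ be a prime of $K_{n-1}$ above it. The polynomial $f^{n-1}$ is monic, integral at $\pp$, and separable modulo $\pp$. Hence $\qq$ is unramified over $\pp$, and the roots $\beta$ are distinct modulo $\qq$. We also have
\[
\prod_\beta(c-\beta)=f^{n-1}(c)=f^n(0).
\]
Thus exactly one of the $\beta-c$ is a non-unit at $\qq$, and its valuation is odd. By induction, $G_{n-1}$ permutes the roots $\beta$ transitively. For each $\beta$, there is therefore a conjugate of $\qq$ at which $\beta-c$ has odd valuation and all the other elements $\beta'-c$ are units. This proves their independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
If $r\equiv s\pmod 4$, then $r$ and $s$ are odd, and $c=2z-1$ with $z=(r+s)/(2s)$. If $s\equiv 2\pmod 4$, then $c=1/(2z)$ with $z=s/(2r)$. In both cases $z\in\ZZ_2^\times$, so $\epsilon(c)=-1$.
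\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
The trace from $K$ to $\QQ$ is the sum of the local traces at the dyadic places, so both parameters have sign $-1$. Suppose that a dyadic place $v$ has odd ramification index. Choose $z\in\OO_K$ whose residue at $v$ has trace $1$ over $\FF_2$, and whose residues at the other dyadic places are $0$. By the trace congruence in the proof of Lemma~\ref{lem:oddval}, which holds at every dyadic place, $z$ has odd trace. So does every element of $z+2\OO_K$, and hence every element of $2z-1+4\OO_K$ is maximal.
\end{proof}

\section{The remaining parameters}
\label{sec:remaining}

We close by showing that the role of $0,-1,-2$ in Theorem~\ref{thm:rational} does not come from our choice of the $m_l$. Let $t_n(X)$ and $m_l(X)$ be the polynomials obtained by putting $c=X$ in \eqref{eqn:tm}. The \emph{Gleason polynomial}
\[
\Phi_n(X):=\prod_{d\mid n}t_d(X)^{\mu(n/d)}
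\]
is monic with integer coefficients, and $\Phi_n(c)$ is the primitive part of $t_n$.

If $n\geq 3$ and $n\nmid l$, then $m_l(X)$ and $\Phi_n(X)$ have resultant $\pm 1$. Indeed, they are coprime modulo each odd prime by the proof of Lemma~\ref{lem:coprime}. Modulo $2$ we have $m_l=Xt_l^2$, and $Xt_l\Phi_n$ divides $Xt_{ln}$, which has derivative $1$. One could try to prove that $|\Phi_n(c)|$ is not a square by using any other polynomial with resultant $\pm1$ in place of $m_l$. For three families of integers, every such attempt fails.

\begin{proposition}\label{prop:nogo}
Let $c$ be an integer such that either $c>0$ and $c\equiv 0,3\pmod 4$, or $c<-2$ and $c\equiv 2\pmod 4$. Let $n\geq 3$, and let $H\in\ZZ[X]$ have resultant $\pm1$ with $\Phi_n$. Then $\Phi_n(c)$ is odd, and
\[
\kron{H(c)}{|\Phi_n(c)|}=1.
\]
\end{proposition}

\begin{proof}
Let $c_0\in\{0,-1,-2\}$ be congruent to $c$ modulo $4$. We first check that $\Phi_n(c_0)=\pm1$. This is clear for $c_0=0,-2$, since then $t_d(c_0)=\pm1$ for all $d\geq 1$. At $X=-1$ we have $t_d=1$ for odd $d$. For even $d$ we have $t_d/t_2=1$ there, because $t_{d+2}-t_2=X^2t_d^2(t_{d+1}+1)$. As $n\geq 3$, the exponents $\mu(n/d)$ with $d$ even sum to zero, so $\Phi_n(-1)=1$. In particular, $\Phi_n(c)$ is odd.

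Let $\theta$ be a root of $\Phi_n$, and let $L=\QQ(\theta)$. Both $H(\theta)$ and $c_0-\theta$ are units of $\OO_L$, so
\[
\xi:=\frac{c-\theta}{c_0-\theta}\in 1+4\OO_L.
\]
For real $x$, we have $t_n(x)>0$ if $x>-1$, and $t_n(x)<-1$ if $x<-2$. All real conjugates of $\theta$ therefore lie in $(-2,-1)$, and the hypothesis on $c$ makes $\xi$ totally positive. Together with \eqref{eqn:units}, this shows that $(H(\theta),\xi)_w=1$ at every archimedean or dyadic place $w$ of $L$.

By the product formula, the Jacobi symbol of $H(\theta)$ modulo the ideal $\xi\OO_L=(c-\theta)\OO_L$ is $1$. Since $H(\theta)\equiv H(c)$ modulo this ideal, that symbol is the rational Jacobi symbol of $H(c)$ modulo $|\Nm_{L/\QQ}(c-\theta)|$. Multiplying over the irreducible factors of $\Phi_n$ gives the result.
\end{proof}

The first of these families includes $x^2+3$, for which a different argument is needed. There is also a gap over number fields. If every prime above $2$ has even ramification index, then every element with rational reduction has sign $1$, and Theorem~\ref{thm:main} is empty.

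\begin{question}
Does every number field $K$ admit a residue class in $\OO_K$, modulo some power of $2$, all of whose elements are maximal over $K$?
\end{question}

\begin{thebibliography}{HJLMS26}

\bibitem[Cre89]{Cremona89}
J.~E. Cremona.
On the Galois groups of the iterates of $x^2+1$.
\emph{Mathematika}, 36:259--261, 1989.

\bibitem[GNT13]{GNT13}
C.~Gratton, K.~Nguyen, and T.~J. Tucker.
$ABC$ implies primitive prime divisors in arithmetic dynamics.
\emph{Bull. Lond. Math. Soc.}, 45:1194--1208, 2013.

\bibitem[Gra12]{Granville12}
A.~Granville.
Primitive prime factors in second-order linear recurrence sequences.
\emph{Acta Arith.}, 155:431--452, 2012.

\bibitem[HJLMS26]{HJLMS26}
L.~Henderson, J.~Juul, B.~Lattin, E.~Mercado, and M.~Schaefer.
Examples of quadratic polynomials over $\QQ$ with surjective arboreal Galois representations.
arXiv:2603.25899, 2026.

\bibitem[HT25]{HT25}
M.~Han and T.~J. Tucker.
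Finite index theorems for iterated Galois groups of preperiodic points for unicritical polynomials.
arXiv:2508.00266, 2025.

\bibitem[Jon08]{Jones08}
R.~Jones.
The density of prime divisors in the arithmetic dynamics of quadratic polynomials.
\emph{J. Lond. Math. Soc. (2)}, 78:523--544, 2008.

\bibitem[Jon13]{Jones13}
R.~Jones.
Galois representations from pre-image trees: an arboreal survey.
\emph{Publ. Math. Besan\c{c}on}, pages 107--136, 2013.

\bibitem[Kao]{Kao}
C.-C. Kao.
Iterated Galois groups of $x^2+c$ over quadratic number field with odd class number.
\emph{RIMS K\^oky\^uroku}, no.~2269.

\bibitem[Li20]{Li20}
H.-C. Li.
Arboreal Galois representation for a certain type of quadratic polynomials.
\emph{Arch. Math. (Basel)}, 114:265--269, 2020.

\bibitem[Li21]{Li21}
H.-C. Li.
On Stoll's criterion for the maximality of quadratic arboreal Galois representations.
\emph{Arch. Math. (Basel)}, 117:133--140, 2021.

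\bibitem[Neu99]{Neukirch99}
J.~Neukirch.
\emph{Algebraic Number Theory}.
Springer, 1999.

\bibitem[Odo88]{Odoni88}
R.~W.~K. Odoni.
Realising wreath products of cyclic groups as Galois groups.
\emph{Mathematika}, 35:101--113, 1988.

\bibitem[Rot83]{Rotkiewicz83}
A.~Rotkiewicz.
Applications of Jacobi's symbol to Lehmer's numbers.
\emph{Acta Arith.}, 42:163--187, 1983.

\bibitem[RS24]{RS24}
J.~Rickards and K.~E. Stange.
Reciprocity obstructions in semigroup orbits in $\SL(2,\ZZ)$.
arXiv:2401.01860, 2024.

\bibitem[Ser79]{Serre79}
J.-P. Serre.
\emph{Local Fields}.
Springer, 1979.

\bibitem[Sto92]{Stoll92}
M.~Stoll.
Galois groups over $\QQ$ of some iterated polynomials.
\emph{Arch. Math. (Basel)}, 59:239--244, 1992.

\bibitem[Sto26]{Stoll26}
M.~Stoll.
When do all iterates of $x^2+a$ have maximal Galois group?
arXiv:2611.14014, 2026.

\bibitem[Ter77]{Terjanian77}
G.~Terjanian.
Sur l'\'equation $x^{2p}+y^{2p}=z^{2p}$.
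\emph{C. R. Acad. Sci. Paris S\'er. A}, 285:973--975, 1977.

\end{thebibliography}

\end{document}
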